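\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Why do squared exponential credible sets miss the truth?]
{Why do squared exponential credible sets miss the truth? An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{credible set, frequentist coverage, empirical Bayes, marginal likelihood}

\begin{abstract}
We revisit the empirical Bayes credible balls generated by the (approximately)
squared exponential Gaussian prior in the white noise model. Hadji and Szab\'o
proved that their coverage of self-similar signals tends to zero, even after
inflation by a factor $o(\sqrt{\log n})$. First we give a self-contained proof
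of this theorem of little more than a page. It compares the marginal likelihood
at two points and controls the noise by the strong law of large numbers. Then we
show that the threshold is sharp: if the hyper-parameter has a wide enough
range, inflation by a large multiple of $\sqrt{\log n}$ gives coverage of
polished tail signals.
\end{abstract}

\maketitle

\section{Introduction}

Gaussian process priors are popular in part because the posterior supplies error
bars along with an estimate. For the squared exponential kernel these error bars
depend strongly on a scaling hyper-parameter, which is commonly set to its
maximum marginal likelihood estimator (MMLE). A well chosen scaling recovers the
true function at nearly the minimax rate \cite{vdvvz07,vdvvz09}. Whether the
resulting credible sets contain that function is a separate question.

For priors with polynomially decaying variances, Szab\'o, van der Vaart and van
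Zanten \cite{svv} showed that inflating the credible ball by a constant gives
coverage of polished tail signals, and hence of self-similar ones. Hadji and
Szab\'o \cite{hs} found that exponentially decaying variances, which model the
squared exponential kernel, behave very differently. Their main result
\cite[Theorem 2.2]{hs} says that the empirical Bayes ball misses every
self-similar signal with probability tending to one, even if its radius is
multiplied by $L_n=o(\sqrt{\log n})$. (We refer throughout to the arXiv version
of April 2019.)

The proof in \cite{hs}, the only one we know of, follows the method of
\cite{ksvv,svv}. It locates the MMLE by determining the sign of the score
function on whole intervals. Chaining is needed for the score, for the posterior
spread and for the stochastic part of the posterior mean, and rests on a series
of variance, increment and covering number estimates. Recent work on maximum
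likelihood for this kernel concerns other settings, such as noiseless
interpolation \cite{pk}.

Our proof uses neither the score nor chaining. The posterior mean shrinks the
$i$th observation by a weight that decreases in $i$. Summation by parts
therefore bounds the noise, for all values of the hyper-parameter at once, by
the partial sums of a single i.i.d.\ sequence. The rest is deterministic: the
likelihood at the MMLE is at least the likelihood at one explicit point, and a
one-line inequality turns this into a bound on the sum of the weights. That sum
controls the radius, the stochastic error and the bias.

The ingredients have predecessors. Comparison with a reference point is a
standard device in $M$-estimation. It was applied to the MMLE by Sniekers and
van der Vaart \cite{sv} for the amplitude of a Gaussian prior, and by Rousseau
and Szab\'o \cite{rs} in general models under testing and entropy conditions.
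Using monotone weights to obtain uniformity in a tuning parameter is familiar
from the theory of ordered smoothers \cite{kneip,golubev}. The final comparison
of the bias with the radius is the one made in \cite{hs}. What we add is the
observation that for this prior the log-determinant in the likelihood exceeds
the \emph{uncentered} noise term by a diverging factor, so that no fluctuations
have to be estimated.

Section \ref{sec:model} fixes the model and Section \ref{sec:uq} states the
theorem, followed by a converse. Section \ref{sec:disc} discusses the mechanism.
Appendices \ref{app:mmle} and \ref{app:neg} contain the whole proof of the
theorem. Appendix \ref{app:pos} is needed only for the converse.

\section{Main results}

\subsection{Model description}\label{sec:model}
In the sequence form of the Gaussian white noise model one observes
\[
Y_i=f_{0,i}+n^{-1/2}Z_i,\qquad i=1,2,\ldots,
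\]
where $f_0\in\ell_2$ and the $Z_i$ are independent standard normal variables. We
write $P_0$ for the corresponding probability. The prior of \cite{hs} is
$\Pi_a=\bigotimes_{i\ge1}N(0,a^{-1}e^{-i/a})$, with hyper-parameter $a\geq1$. Put
\[
w_i(a)=\frac{n}{ae^{i/a}+n},\qquad
T(a)=\sum_{i=1}^\infty w_i(a),\qquad
D(a)=\sum_{i=1}^\infty\log\Big(1+\frac{n}{ae^{i/a}}\Big).
\]
The posterior and the marginal log-likelihood $\ell_n$ are then given by
\begin{equation}\label{eq:post}
\Pi_a(\cdot|Y)=\bigotimes_{i=1}^\infty N\Big(w_i(a)Y_i,\frac{w_i(a)}{n}\Big),
\qquad
2\ell_n(a)=n\sum_{i=1}^\infty w_i(a)Y_i^2-D(a).
\end{equation}
The MMLE $\hat a_n$ is any maximizer of $\ell_n$ over $[1,A_n]$, where
$A_n\geq1$ is an arbitrary sequence with $A_n=o(n)$.

\subsection{Uncertainty quantification}\label{sec:uq}
Fix $\alpha\in(0,1)$. Let $\hat f=(w_i(\hat a_n)Y_i)_{i\geq1}$ be the empirical
Bayes posterior mean, and define the radius $r_\alpha$ by
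$\Pi_{\hat a_n}(\|f-\hat f\|_2\le r_\alpha|Y)=1-\alpha$. The credible ball
inflated by a factor $L$ is
\[
\hat C_n(L)=\{f\in\ell_2:\ \|f-\hat f\|_2\le Lr_\alpha\}.
\]

\subsubsection{Coverage of credible sets - the negative result}
For $\beta>0$ and $0<m\le M$ the class of self-similar signals is
\[
\Theta_s^\beta(m,M)=\{f\in\ell_2:\ m\,i^{-1-2\beta}\le f_i^2\le M\,i^{-1-2\beta}
\text{ for all }i\geq1\}.
\]

\begin{theorem}[Hadji and Szab\'o]\label{thm:neg}
For all $\beta>0$ and $0<m\le M$ there is a constant $c=c(\alpha,\beta,m,M)>0$
such that
\[
\sup_{f_0\in\Theta_s^\beta(m,M)}P_0\big(f_0\in\hat C_n(L_n)\big)\to0
\]
whenever $L_n\le c\sqrt{\log n}$ for large $n$. In particular this holds for
every $L_n=o(\sqrt{\log n})$.
\end{theorem}
\begin{proof}
See Appendices \ref{app:mmle} and \ref{app:neg}.
\end{proof}

\subsubsection{Coverage of credible sets - a matching positive result}
For $L_0,N_0,\rho\ge1$ and $M>0$, let $\Theta_{pt}$ be the set of $f$ with
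$\|f\|_2^2\le M$ that satisfy the polished tail condition of \cite{svv},
\[
\sum_{i\ge N}f_i^2\le L_0\sum_{N\le i\le\rho N}f_i^2
\qquad\text{for all integers }N\ge N_0 .
\]
Each self-similar class lies in such a set, with $N_0=1$ and $\rho=2$. The next
theorem therefore shows that the order $\sqrt{\log n}$ in Theorem \ref{thm:neg}
cannot be increased.

\begin{theorem}\label{thm:pos}
Suppose in addition that $\log A_n\sim\log n$. Then there is a constant $L$ such
that
\[
\inf_{f_0\in\Theta_{pt}}P_0\big(f_0\in\hat C_n(L\sqrt{\log n})\big)\to1 .
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:pos}.
\end{proof}

The corresponding statement in \cite[Theorem 2.4]{hs} has the larger factor
$L\log n$. Some lower bound on $A_n$ is necessary here: for $A_n=1$ the radius
is of order $\sqrt{(\log n)/n}$, while the bias at a self-similar signal is at
least of order $(\log n)^{-\beta}$.

\section{Discussion}\label{sec:disc}
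The proofs trace the loss of coverage to the relation
$D(a)\sim\frac12T(a)\log(n/a)$. The squared radius of the credible ball is of
order $T(a)/n$, where $T(a)$ is the effective number of fitted coordinates. The
marginal likelihood, however, balances the approximation error against $D(a)/n$.
At a self-similar signal it therefore settles for a squared bias that is larger
than the squared radius by a factor of order $\log n$.

The distribution of the noise is used only through $j^{-1}\sum_{i\le j}Z_i^2\to1$
almost surely. Both theorems thus remain true, for the same procedure, under any
i.i.d.\ noise with unit second moment. Like Theorem 2.2 of \cite{hs}, they
concern the empirical Bayes method with the sequence prior $\Pi_a$. We do not
treat hierarchical Bayes procedures or the exact squared exponential kernel.

\appendix

\section{An upper bound for the MMLE}\label{app:mmle}

Constants, including those in $\lesssim$, depend only on $\alpha$ and the
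parameters of the signal class. Inequalities are asserted for $n$ beyond a
deterministic threshold, which may also depend on the sequence $(A_n)$, but not
on $a$ or $f_0$.

\subsection{Deterministic bounds}
Write $\lambda_a=\log(n/a)$. Since $A_n=o(n)$, we have $\lambda_a\to\infty$
uniformly on $[1,A_n]$. For a decreasing integrable $g\geq0$, the sum
$\sum_{i\ge1}g(i/a)$ differs from $a\int_0^\infty g$ by at most $g(0)$. Apply
this to
\[
g(x)=\frac1{1+e^{x-\lambda_a}}
\quad\text{and}\quad
g(x)=\log(1+e^{\lambda_a-x})=(\lambda_a-x)_++O(e^{-|\lambda_a-x|}),
\]
whose integrals are $\log(1+e^{\lambda_a})$ and $\lambda_a^2/2+O(1)$. This gives
\begin{equation}\label{eq:TD}
T(a)\sim a\lambda_a,\qquad D(a)\sim\tfrac12a\lambda_a^2,
\qquad\text{uniformly in }a\in[1,A_n].
\end{equation}
In particular $T(a)\to\infty$ and $D(a)/T(a)\to\infty$ uniformly.

\subsection{The noise}
Let $t_n=\inf_{a\in[1,A_n]}T(a)$ and
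\[
E_n=\Big\{\sum_{i\le j}Z_i^2\le2j+t_n\ \text{ for all }j\ge1\Big\}.
\]
This event does not involve $f_0$. By the strong law of large numbers
$\sup_j\sum_{i\le j}(Z_i^2-2)$ is finite almost surely, and $t_n\to\infty$, so
$P_0(E_n)\to1$. The weights $w_i=w_i(a)\le1$ decrease to zero in $i$. Hence on
$E_n$, for all $a\in[1,A_n]$ simultaneously,
\begin{equation}\label{eq:noise}
\sum_iw_iZ_i^2=\sum_j(w_j-w_{j+1})\sum_{i\le j}Z_i^2
\le\sum_j(w_j-w_{j+1})(2j+t_n)\le3T(a).
\end{equation}

\subsection{Comparing two values of the likelihood}
Set
\[
k=(n/\log n)^{1/(1+2\beta)},\qquad\text{so that}\quad nk^{-2\beta}=k\log n .
\]

\begin{proposition}\label{prop:mmle}
There is a constant $C=C(\beta,M)$ such that $T(\hat a_n)\le Ck$ on $E_n$
whenever $f_{0,i}^2\le Mi^{-1-2\beta}$ for all $i$.
\end{proposition}

\begin{proof}
Let $b=k/(\beta\log k)$, which is at least $1$ for large $n$. If $b>A_n$, then
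\eqref{eq:TD} already gives $T(\hat a_n)\lesssim b\log n\lesssim k$. So assume
that $b\le A_n$.

For $u,v\in[0,1]$ we have $u-v\le u(1-v)$, and therefore, for all real $x,z$,
\[
(u-v)(x+z)^2\le2(1-v)x^2+2uz^2 .
\]
Take $u=w_i(\hat a_n)$, $v=w_i(b)$, $x=\sqrt nf_{0,i}$, $z=Z_i$ and sum over $i$.
With the notation $Q(b)=n\sum_i(1-w_i(b))f_{0,i}^2$, we obtain from
\eqref{eq:post} and \eqref{eq:noise}
\[
0\le2\ell_n(\hat a_n)-2\ell_n(b)\le2Q(b)+6T(\hat a_n)-D(\hat a_n)+D(b).
\]
Since $6T(\hat a_n)\le D(\hat a_n)/2$ by \eqref{eq:TD}, it follows that
\begin{equation}\label{eq:basic}
D(\hat a_n)\le4Q(b)+2D(b).
\end{equation}

Here $D(b)\lesssim b\log^2n\lesssim k\log n$. To bound $Q(b)$, note that
$s/b\le1+\beta\log s$ holds at $s=1$ and at $s=k$, hence on $[1,k]$ by concavity.
Thus $n(1-w_i(b))\le be^{i/b}\le eb\,i^\beta$ for $i\le k$, and
\[
Q(b)\le eMb\sum_{i\le k}i^{-1-\beta}+Mn\sum_{i>k}i^{-1-2\beta}
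\lesssim b+nk^{-2\beta}\lesssim k\log n .
\]
Now \eqref{eq:basic} and \eqref{eq:TD} give
$\hat a_n\lambda_{\hat a_n}^2\lesssim k\log n$. In particular
$n/\hat a_n\gtrsim n/(k\log n)=k^{2\beta}$, so that
$\lambda_{\hat a_n}\gtrsim\log n$. Dividing by $\lambda_{\hat a_n}$ we find
$T(\hat a_n)\lesssim\hat a_n\lambda_{\hat a_n}\lesssim k$.
\end{proof}

\section{Proof of Theorem \ref{thm:neg}}\label{app:neg}

Let $f_0\in\Theta_s^\beta(m,M)$, work on $E_n$ and write $w_i=w_i(\hat a_n)$. By
Proposition \ref{prop:mmle}, $\sum_iw_i\le Ck$. The posterior expectation of
$n\|f-\hat f\|_2^2$ equals $\sum_iw_i$, so Markov's inequality gives
\[
\sqrt n\,r_\alpha\le\sqrt{Ck/\alpha}.
\]
By monotonicity $iw_i\le Ck$, so $w_i\le1/2$ for $i\ge2Ck$. Since
$\sqrt n(f_{0,i}-\hat f_i)=\sqrt n(1-w_i)f_{0,i}-w_iZ_i$ and $w_i^2\le w_i$, the
triangle inequality and \eqref{eq:noise} yield
\[
\sqrt n\,\|f_0-\hat f\|_2
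\ge\frac12\Big(mn\sum_{i\ge2Ck}i^{-1-2\beta}\Big)^{1/2}-\sqrt{3Ck}
\gtrsim\sqrt{k\log n},
\]
where the last step uses $nk^{-2\beta}=k\log n$. By these two displays there is
a constant $c>0$ such that $\|f_0-\hat f\|_2>c\sqrt{\log n}\,r_\alpha$ on $E_n$.
For $L_n\le c\sqrt{\log n}$ the coverage probability is therefore at most
$P_0(E_n^c)$, which does not depend on $f_0$ and tends to zero. \qed

\section{Proof of Theorem \ref{thm:pos}}\label{app:pos}

Let $f_0\in\Theta_{pt}$ and work on $E_n$. Write $a=\hat a_n$ and $R=Q+D$, with
$Q$ as in the proof of Proposition \ref{prop:mmle}.

\subsection{An oracle inequality}
We first refine \eqref{eq:basic}. Since $|(x+z)^2-x^2|\le x^2/2+3z^2$, and
$|u-v|\le\min(2-u-v,\,u+v)$ for $u,v\in[0,1]$,
\[
(u-v)(x+z)^2\le\tfrac32(1-v)x^2-\tfrac12(1-u)x^2+3(u+v)z^2 .
\]
Summing as before, we get for every $b\in[1,A_n]$
\[
0\le\tfrac32Q(b)-\tfrac12Q(a)+9T(a)+9T(b)-D(a)+D(b).
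\]
As $9T\le D/2$ on $[1,A_n]$, this shows that
\begin{equation}\label{eq:oracle}
R(a)\le3R(b)\qquad\text{for all }b\in[1,A_n]\text{ simultaneously}.
\end{equation}

\subsection{Bound for the bias}
Let $\tau(y)=\sum_{i\ge y}f_{0,i}^2$. For $y\ge N_0$ the polished tail condition
with $N=\lceil y\rceil\leq 2y$ gives $\tau(3\rho y)\le(1-1/L_0)\tau(y)$. By
iteration there is a constant $\delta>0$ such that
\begin{equation}\label{eq:tail}
\tau(sy)\lesssim s^{-\delta}\tau(y)\qquad\text{for }s\ge1,\ y\ge N_0 .
\end{equation}
For any $b$, the indices $i\le b$ contribute at most $eMb$ to $Q(b)$, so
$Q(b)\le eMb+n\tau(b)$. Taking $b=n^{1/(1+\delta)}\le A_n$ in \eqref{eq:oracle}
we obtain
\[
a\le R(a)\lesssim n^{1/(1+\delta)}\log^2n=o(A_n).
\]
Hence, for any constant $K\ge2$, we may also take $b=Ka$ in \eqref{eq:oracle}.

Put $\varepsilon=1/24$, $I=a\lambda_a$ and $q_i(a)=ae^{i/a}/n$. The quantity
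$1-w_i=q_i/(1+q_i)$ lies between $\frac12\min(1,q_i)$ and $\min(1,q_i)$. Since
$I\ge N_0$ for large $n$, by \eqref{eq:tail} we can fix $K$ so large that
$Ke^{1-K}\le\varepsilon$ and $\tau(KI/2)\le\varepsilon\tau(I)$. Let $b=Ka$. For
$b<i\le KI/2$ we have
\[
q_i(b)\le K\sqrt{a/n}\le\varepsilon
\quad\text{and}\quad
q_i(b)=Ke^{(1-K)i/b}q_i(a)\le\varepsilon q_i(a).
\]
Thus $1-w_i(b)\le2\varepsilon(1-w_i(a))$, and these indices contribute at most
$2\varepsilon Q(a)$ to $Q(b)$. The indices $i>KI/2$ contribute at most
$\varepsilon n\tau(I)\le2\varepsilon Q(a)$, because $q_i(a)\ge1$ for $i\ge I$.
Altogether $Q(b)\le eMb+Q(a)/6$, so \eqref{eq:oracle} gives
$R(a)\le3eMb+3D(b)+R(a)/2$. By \eqref{eq:TD},
\begin{equation}\label{eq:R}
R(a)\lesssim a\lambda_a^2\lesssim T(a)\log n .
\end{equation}

\subsection{Comparison with the radius}
By \eqref{eq:noise} and \eqref{eq:R},
\[
n\|f_0-\hat f\|_2^2\le2Q(a)+6T(a)\lesssim T(a)\log n .
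\]
Under the posterior, $n\|f-\hat f\|_2^2$ has mean $T(a)$ and variance
$2\sum_iw_i(a)^2\le2T(a)$. By Chebyshev's inequality, the posterior probability
that it is at most $T(a)/2$ does not exceed $8/t_n<1-\alpha$. Hence
$nr_\alpha^2\ge T(a)/2$, and $\|f_0-\hat f\|_2\le L\sqrt{\log n}\,r_\alpha$ on
$E_n$ for a sufficiently large constant $L$. \qed

\end{document}
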